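\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\vt}{\vec v^{\,\perp}}
\newcommand{\M}{\mathcal M}
\newcommand{\Sg}{\mathcal S}
\newcommand{\Tr}{\operatorname{Tr}}

\title{\bf Direct detection of dark matter of arbitrary spin with polarised targets: which spins can be excluded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which values of the dark matter (DM) spin $j$ can be excluded with a polarised target of nuclear spin $J\ge1/2$ when the interaction is unknown. For elastic amplitudes at most linear in the transverse relative velocity, with arbitrary form factors, the set of attainable signals grows strictly with $j$ up to $j=J$ and is constant from there on. Spin $j$ can therefore be excluded if and only if $j<J$. We derive necessary and sufficient inequalities on the rates for the different nuclear helicities, valid for any halo and nuclear structure. For velocity independent amplitudes, they imply that the mean helicity of the struck nuclei cannot exceed $j$. Spin 1/2 targets, proposed as a way to separate fermionic from vector DM, cannot do so unless the couplings are restricted, whereas targets with $J\geq1$ in principle can.
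\end{abstract}

\section{Introduction}
\label{sec:intro}
Dark matter (DM) is known only through gravity, and neither the mass nor the spin of its constituents has been measured~\cite{Bertone}. Direct detection experiments could reveal them through the nuclear recoils induced by Milky Way DM particles~\cite{Goodman}. The recoil distribution, however, depends jointly on the DM spin, the interaction, the nuclear structure and the halo. A measurement of the spin requires observables in which these can be separated.

Polarising the target adds such observables. Chiang, Kamionkowski and Krnjaic~\cite{Chiang} showed that parity violation makes the rate for fermionic DM depend on the nuclear polarisation, and polarised $^3$He was later proposed as a means to reject solar neutrinos~\cite{Franarin}. Catena, Fridell and Zema~\cite{CFZ} computed the polarised cross sections of fermionic and vector DM on a point-like spin 1/2 nucleus. Comparing two benchmark models, they concluded that the two spins can in principle be discriminated. Jenks et al.~\cite{Jenks} extended the comparison to higher spins, and found that for a particular class of interactions the angular distribution separates bosons from fermions. Related work on unpolarised targets includes a directional test of scalar DM in simplified models~\cite{Catena17}, and the extension of the non-relativistic effective theory~\cite{Fitzpatrick,Anand} to arbitrary DM spin~\cite{GKST}. The polarised analyses compare chosen interactions, and leave open which differences are due to the spin itself.

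In this article we answer this question for all DM and nuclear spins. Let $\Sg(j,J)$ be the set of polarised signals that DM of spin $j$ can produce on a nucleus of spin $J\ge1/2$, for amplitudes at most linear in the transverse relative velocity (see Sec.~\ref{sec:theory}). We prove that
\begin{equation}
\Sg(0,J)\subsetneq\Sg(\tfrac12,J)\subsetneq\dots\subsetneq\Sg(J,J)=\Sg(J+\tfrac12,J)=\Sg(J+1,J)=\dots
\label{eq:main}
\end{equation}
A polarised target can thus exclude spin $j$ if and only if $j<J$. It never gives an upper bound on the spin, and it cannot establish whether the spin is integer. We also find the inequalities responsible for the strict inclusions. Finally, we show that the degeneracy for $J=1/2$ is already present within the simplified models of~\cite{CFZ}.

The remainder of the article proceeds as follows. Sec.~\ref{sec:theory} fixes the assumptions and observables. Sec.~\ref{sec:amp} constructs the general amplitude and derives Eq.~\eqref{eq:main}. Sec.~\ref{sec:results} applies the results to targets with $J=1/2$ and $J\geq1$, and Sec.~\ref{sec:conc} concludes. Appendix~\ref{app:sat} proves the equalities in Eq.~\eqref{eq:main}, and Appendix~\ref{app:half} checks them for $J=1/2$ by a second method.

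\section{Polarised dark matter-nucleus scattering}
\label{sec:theory}
In this section we relate the event rate to a matrix in nuclear spin space. Let $m_\chi$, $m_N$ and $\mu$ be the DM, nuclear and reduced masses, $\vec v$ the incoming DM velocity and $\vec q$ the nuclear recoil momentum, with $q>0$. The transverse velocity $\vt=\vec v-\vec q/(2\mu)$ is orthogonal to $\vec q$, and we write $u=|\vt|$ and $d=2J+1$. We make three assumptions.
\begin{enumerate}
\item[(i)] The scattering is elastic, the incoming DM is unpolarised, and the final spins are not observed.
\item[(ii)] The DM-nucleus amplitude $\M(\vec q,\vt)$, a matrix in the product of the two spin spaces, is rotationally covariant.
\item[(iii)] The Born approximation holds, so that hermiticity of the interaction gives
\begin{equation}
\M(\vec q,\vt)^\dagger=\M(-\vec q,\vt)\,.
\label{eq:herm}
\end{equation}
\end{enumerate}
We say that $\M$ has degree $r$ if it is a polynomial of degree at most $r$ in $\vt$. Its dependence on $q$ is left arbitrary, and so includes mediator propagators, nuclear form factors and many-body currents. The effective theories of~\cite{Fitzpatrick,Anand,GKST} have $r=1$, and the usual spin-independent and spin-dependent interactions have $r=0$.

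For a target with spin density matrix $\varrho$, the directional rate per unit detector mass~\cite{Gondolo,CFZ} is
\begin{equation}
\frac{{\rm d}R}{{\rm d}E_R\,{\rm d}\Omega}=\Tr\big[\varrho\,\mathsf R(\vec q\,)\big],\qquad
\mathsf R=\frac{\rho_\chi}{64\pi^2m_\chi^3m_N^2}\int{\rm d}^3v\,f(\vec v)\,\delta\Big(\vec v\cdot\hat q-\frac q{2\mu}\Big)\,W ,
\label{eq:rate}
\end{equation}
where $\rho_\chi$ and $f$ are the local DM density and velocity distribution, and
\begin{equation}
W(\vec q,\vt)=\frac1{2j+1}\Tr_\chi\,\M^\dagger\M\,.
\end{equation}
The trace runs over the DM spin only. We call the $d\times d$ matrix function $W$ the \emph{signal}, and define $\Sg(j,J)$ as the set of signals of amplitudes with $r=1$. Two models with the same DM mass and the same $W$ give identical rates for every halo, target polarisation, recoil energy and recoil direction.

\section{Scattering amplitudes}
\label{sec:amp}
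In this section we solve the constraints on $\M$, and then derive in turn the inclusions, their strictness and the equalities in Eq.~\eqref{eq:main}.

\subsection{Dark matter of arbitrary spin}
Take the $z$-axis along $\vec q$ and the $x$-axis along $\vt$. We denote DM spin projections on $\hat q$ by $\sigma,\sigma'$, and nuclear ones by $m,n$. We refer to the latter as helicities. A rotation by $\pi$ about the $x$-axis reverses $\vec q$ and leaves $\vt$ fixed. Up to an overall phase, it acts on spin states as $X|\sigma,m\rangle=|{-\sigma},-m\rangle$. Eq.~\eqref{eq:herm} is therefore equivalent to $\M^\dagger=X\M X$, that is,
\begin{equation}
H\equiv X\M=H^\dagger,\qquad\text{and then}\qquad \M^\dagger\M=H^2 .
\label{eq:H}
\end{equation}
The element $\langle\sigma',n|H|\sigma,m\rangle$ is the amplitude for $|\sigma,m\rangle\to|{-\sigma'},-n\rangle$. If $\vt$ is rotated by $\phi$ about $\hat q$, it acquires the phase $e^{ik\phi}$, where
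\begin{equation}
k=\sigma+\sigma'+m+n
\label{eq:k}
\end{equation}
is the change in orbital angular momentum along $\hat q$. For an amplitude of degree $r$, the element is thus $(v^\perp_x\pm iv^\perp_y)^{|k|}$ times a polynomial in $u^2$, and it vanishes for $|k|>r$. Conversely, every Hermitian $H$ of this form extends by rotation to an amplitude obeying (ii) and (iii).

Hermitian DM matrices supported on the antidiagonal $\sigma+\sigma'=-s$, with $s$ an integer, form a real vector space of dimension
\begin{equation}
N_s(j)=\max(2j+1-|s|,\,0)\,.
\label{eq:Ns}
\end{equation}
Choose bases $D_{s,a}$ of these spaces with $\Tr D_{s,a}D_{s',a'}=(2j+1)\delta_{ss'}\delta_{aa'}$. Then
\begin{equation}
H=\sum_s\sum_{a=1}^{N_s(j)}D_{s,a}\otimes G_{s,a}\,,\qquad
W=\sum_s\sum_{a=1}^{N_s(j)}G_{s,a}^2\,,
\label{eq:sos}
\end{equation}
where the $G_{s,a}$ are Hermitian $d\times d$ matrices. We call $s$ the sector. The entry $G_{s,a}(m,n)$ has $k=m+n-s$, so for $r=1$
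\begin{equation}
G_{s,a}(m,n)\ \text{ is }\
\begin{cases}
\text{independent of }u, & m+n=s,\\
\text{proportional to }u, & m+n=s\pm1,\\
0,&\text{otherwise.}
\end{cases}
\label{eq:band}
\end{equation}
The coefficients are arbitrary functions of $q$. As a check, for $J=1/2$ this leaves 4 real functions if $j=0$ and 14 if $j=1/2$, which are the numbers of operators in the standard bases~\cite{Anand,GKST}.

Eq.~\eqref{eq:sos} is the general polarised squared amplitude. The DM spin enters it only through the numbers $N_s(j)$, and these do not decrease with $j$. Hence $\Sg(j,J)\subseteq\Sg(j+\frac12,J)$. The same argument applies at any degree $r$.

\subsection{Helicity rates}
\label{sec:hel}
Let $R_m=\langle m|\mathsf R(\vec q\,)|m\rangle$ be the rate on nuclei of helicity $m$. Let $\Gamma(m,n)\ge0$ be the part of it due to the transition $m\to-n$. It is obtained by replacing $W$ in Eq.~\eqref{eq:rate} with $\sum_{\sigma\sigma'}|\langle\sigma',n|H|\sigma,m\rangle|^2/(2j+1)$, which does not depend on the azimuth of $\vt$. For any halo, Eqs.~\eqref{eq:H} and~\eqref{eq:k} give
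\begin{equation}
R_m=\sum_n\Gamma(m,n),\qquad \Gamma(m,n)=\Gamma(n,m),\qquad \Gamma(m,n)=0\ \text{ for }|m+n|>K,
\label{eq:Gamma}
\end{equation}
with $K\equiv2j+r$. The symmetry of $\Gamma$ is a reciprocity relation of the kind familiar from polarised nuclear scattering~\cite{Wolfenstein,Artru}. It also holds beyond the Born approximation if time reversal is conserved. Indeed, time reversal maps $|\sigma,m\rangle\to|{-\sigma'},-n\rangle$ at $(\vec q,\vt)$ to $|\sigma',n\rangle\to|{-\sigma},-m\rangle$ at $(\vec q,-\vt)$.

A first consequence is a sum rule for the mean helicity of the struck nuclei,
\begin{equation}
\bar m\equiv\frac{\sum_m mR_m}{\sum_mR_m}=\frac{\sum_{mn}(m+n)\,\Gamma(m,n)}{2\sum_{mn}\Gamma(m,n)}\,,\qquad
|\bar m|\le j+\frac r2\,.
\label{eq:sumrule}
\end{equation}
For an arbitrary velocity dependence, Eq.~\eqref{eq:k} gives instead $|\bar m|\le j+\langle|k|\rangle/2$, where the average is weighted by the rate. Physically, the nucleus loses on average $2\bar m$ units of helicity, and the DM spin can absorb at most $2j$.

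We now find all constraints on the $R_m$. At a given $\vec q$, non-negative rates $R_m$ can be produced by DM of spin $j$ with an amplitude of degree $r$ if and only if
\begin{equation}
\sum_{m\ge a}R_{\pm m}+\sum_{m\ge b}R_{\pm m}\le\sum_mR_m\qquad\text{for all helicities $a,b$ with }a+b=K+1,
\label{eq:tails}
\end{equation}
for both signs. These are conditions of Hall type for the existence of a joint distribution with given marginals~\cite{Strassen}, and we prove them directly.

For necessity, note that $\Gamma(m,n)\neq0$ and $m\ge a$ force $n\le K-a<b$. By the symmetry of $\Gamma$, $\sum_{m\ge a}R_m\le\sum_{n<b}R_n$. The lower sign follows in the same way.

For sufficiency, normalise $\sum_m R_m=1$. Let $\theta(t)$ be the non-decreasing step function on $(0,1)$ that equals $m$ on an interval of length $R_m$. Define $\Gamma(m,n)$ as the length of the set on which $\theta(t)=m$ and $\theta(1-t)=n$. This matrix is symmetric and has row sums $R_m$. If $\Gamma(m,n)>0$, the set contains two points $t_1<t_2$, so that
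\begin{equation}
\sum_{m'\ge m}R_{m'}+\sum_{m'\ge n}R_{m'}\ge(1-t_1)+t_2>1 .
\end{equation}
For $m+n\ge K+1$ this contradicts Eq.~\eqref{eq:tails} with $a=m$ and $b=K+1-m\le n$. The case $m+n\le-K-1$ is excluded by the lower sign. Hence $\Gamma$ obeys Eq.~\eqref{eq:Gamma}. To realise it, use one real symmetric matrix $G_s$ per sector. Put the entry $(m,n)$ in sector $s=m+n$ if $|m+n|\le2j$. Otherwise put it in the nearer of the sectors $\pm2j$, with a factor $u^{|m+n|-2j}$. Normalise each entry so that its square, integrated as in Eq.~\eqref{eq:rate}, equals $\Gamma(m,n)$. Since $(G_s^2)_{mm}=\sum_nG_s(m,n)^2$, this amplitude gives the required rates.

For $K=0$ the conditions reduce to $R_m=R_{-m}$, and for $K\ge2J$ there are none. The remaining cases with $J\le3/2$ are
\begin{align}
J=1,\ K=1:&\qquad R_{\pm1}\le R_0+R_{\mp1}\,,\nonumber\\
J=\tfrac32,\ K=1:&\qquad R_{\pm3/2}\le R_{\mp1/2}+R_{\mp3/2}\,,\label{eq:cases}\\
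J=\tfrac32,\ K=2:&\qquad R_{\pm3/2}\le R_{1/2}+R_{-1/2}+R_{\mp3/2}\,.\nonumber
\end{align}
For $r=0$ the matrix $W$ is diagonal, so Eq.~\eqref{eq:tails} characterises the whole signal. The bound $|\bar m|\le j$ is then attained, for $j\le J$, by taking $\Gamma$ supported on the pair $\{J,2j-J\}$.

\subsection{Strict growth and saturation}
At $u=0$ only elements with $k=0$ survive. The diagonal of $W|_{u=0}$ therefore obeys Eq.~\eqref{eq:tails} with $K=2j$, whatever the degree of the amplitude. Let $j<J$, so that $b=2j+1-J$ is an allowed helicity. DM of spin $j+1/2$ can have a velocity independent amplitude with $\Gamma$ supported on the pair $\{J,b\}$, in sector $s=2j+1$. All of its rate is then at $m\ge b$, and $R_J>0$, which violates Eq.~\eqref{eq:tails} for $a=J$ and $K=2j$. This proves the strict inclusions in Eq.~\eqref{eq:main}.

This separation is observable in principle, although $u$ is not measured. For $r=1$, Eq.~\eqref{eq:band} gives $W_{mm}=W_m^{(0)}+u^2W_m^{(2)}$. The mean of $u^2$ in Eq.~\eqref{eq:rate} depends on $\hat q$. For $f\propto\exp[-(\vec v+\vec v_e)^2/v_0^2]$, for instance, it equals $v_0^2+|\vec v_e\times\hat q|^2$. With the halo known, two recoil directions at the same energy thus determine $W^{(0)}_m$. With the halo unknown, Eq.~\eqref{eq:tails} applies with $K=2j+r$.

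The equalities in Eq.~\eqref{eq:main} concern all of $W$, including the off-diagonal elements probed by transverse polarisation. In Appendix~\ref{app:sat} we prove that, for $d\ge2$, any finite sum of squares of Hermitian matrices obeying Eq.~\eqref{eq:band} can be rewritten, identically in $u$, with at most $\max(d-|s|,0)$ terms in sector $s$. By Eq.~\eqref{eq:Ns} this number is $N_s(J)$. Applying the result at each $q$ gives $\Sg(j,J)\subseteq\Sg(J,J)$ for every $j$, and completes the derivation of Eq.~\eqref{eq:main}.

\section{Recoil asymmetries and spin discrimination}
\label{sec:results}

\subsection{Spin 1/2 targets}
\label{sec:half}
By Eq.~\eqref{eq:main}, on $^3$He, $^{19}$F or $^{129}$Xe every signal of DM of any spin is also a signal of spin 1/2 DM. The differences between bosons and fermions found in~\cite{CFZ,Jenks} therefore rest on the models chosen there. One might suspect that the degeneracy needs contrived form factors. We now show that it occurs with constant couplings.

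In~\cite{CFZ}, a vector field of mass $m_G$ couples to the currents $\bar\chi\gamma^\mu(\lambda_3+\lambda_4\gamma_5)\chi$ and $\bar N\gamma^\mu(h_3+h_4\gamma_5)N$. Let $\vec P$ be the target polarisation, $\vec v\,'$ the outgoing DM velocity and $\xi=m_\chi/m_N$. To first order in the velocities, the squared amplitude obtained there can be written as
\begin{equation}
|\overline{\M}|^2=\frac{16m_\chi^2m_N^2}{m_G^4}\Big\{A-\alpha\,\vt\cdot\vec P-\beta\,(\vec v\,'-\vec v\,)\cdot\vec P\Big\},
\label{eq:cfz}
\end{equation}
with
\begin{equation}
A=x^2+3y^2,\qquad\alpha=2(xp+yw),\qquad\beta=-2y(p+\xi w),
\label{eq:abc}
\end{equation}
where $x=\lambda_3h_3$, $y=\lambda_4h_4$, $p=\lambda_3h_4$ and $w=\lambda_4h_3$. Any real numbers with $xy=pw$ arise in this way. The result of~\cite{CFZ} for vector DM also has the form~\eqref{eq:cfz}, with other expressions for the three constants.

The fermionic model attains every triple $(A,\alpha,\beta)$ with $A>0$. If $\beta=0$, take $y=w=0$, $x=\sqrt A$ and $p=\alpha/(2x)$. If $\beta=-\xi\alpha$, take $x=p=0$, $y=\sqrt{A/3}$ and $w=\alpha/(2y)$. Otherwise, the last two relations in Eq.~\eqref{eq:abc} are solved by
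\begin{equation}
p=-\frac{\beta+\xi\alpha}{2(y-\xi x)},\qquad w=\frac{\alpha y+\beta x}{2y(y-\xi x)},
\end{equation}
and the condition $xy=pw$ becomes
\begin{equation}
4xy^2(y-\xi x)^2+(\beta+\xi\alpha)(\alpha y+\beta x)=0 .
\end{equation}
The left-hand side is odd under $(x,y)\to(-x,-y)$, so it has a zero on the ellipse $x^2+3y^2=A$. It equals $\beta(\beta+\xi\alpha)x$ at $y=0$, and $(\beta+\xi\alpha)^2x$ at $y=\xi x$. Neither vanishes on the ellipse, so $p$ and $w$ are finite at the zero.

Thus, at the order of Eq.~\eqref{eq:cfz}, each vector model of~\cite{CFZ} with $A>0$ has the same cross section as a fermionic model from the same work. For example, the vector benchmark used there has $\xi=1$ and $(A,\alpha,\beta)=(1/4,-1/3,0)$. It is reproduced by a fermion with
\begin{equation}
\lambda_3=1,\qquad\lambda_4=0,\qquad h_3=\tfrac12,\qquad h_4=-\tfrac13 .
\end{equation}

\subsection{Targets with higher spin}
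We now turn Eq.~\eqref{eq:sumrule} into a test with a fixed laboratory axis $\hat n$, for velocity independent amplitudes. Let $\vec S_N$ be the nuclear spin operator, and consider the two target states
\begin{equation}
\varrho_\pm=\frac1d\big(1\pm\epsilon\,\hat n\cdot\vec S_N\big),\qquad 0<\epsilon\le1/J .
\end{equation}
Since $\mathsf R$ is diagonal along $\hat q$, the corresponding rates are proportional to $1\pm\epsilon\,\bar m(q)\,\hat n\cdot\hat q$. Integrating over any range of energies and directions gives
\begin{equation}
\frac{|R(\varrho_+)-R(\varrho_-)|}{R(\varrho_+)+R(\varrho_-)}\le\epsilon j\,.
\label{eq:asym}
\end{equation}
This holds for any halo and does not require directional sensitivity. If terms linear in $\vt$ supply a fraction $\eta$ of the unpolarised rate, the Cauchy--Schwarz inequality shows that the right-hand side increases by at most $\epsilon J(2\sqrt\eta+\eta)$.

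Directional information sharpens the test. Suppose that the two states are alternated, with equal exposure and efficiency. Label each event by $c_i=\hat n\cdot\hat q_i$ and by the sign $\tau_i=\pm1$ of the state in use. Given the recoil momenta, the $\tau_i$ are independent and have means $\epsilon\,\bar m(q_i)c_i$. A polarisation independent background only reduces these means in magnitude. If the DM spin is at most $j$, Hoeffding's inequality~\cite{Hoeffding} therefore gives
\begin{equation}
{\rm Prob}\Big[\,\Big|\sum_i\tau_ic_i\Big|\ge\epsilon j\sum_ic_i^2+z\Big(\sum_ic_i^2\Big)^{1/2}\Big]\le2e^{-z^2/2}
\label{eq:test}
\end{equation}
for any $z>0$ and any sample size. A $3\sigma$ rejection corresponds to $z^2\simeq13.2$.

To see that simple interactions violate these bounds, let $T_{\ell\lambda}$ be the rank $\ell$ irreducible tensors built from the DM or nuclear spin, with $j,J\ge\ell/2$. With $\vec S_\chi$ the DM spin operator, $g$ a real function and $\Lambda$ a mass scale, consider
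\begin{equation}
\M=g(q)\Big(O_\ell+\frac1\Lambda\big[\vec q\cdot\vec S_\chi,\,O_\ell\big]\Big),\qquad
O_\ell=\sum_{\lambda=-\ell}^{\ell}(-1)^\lambda\,T^\chi_{\ell\lambda}\,T^N_{\ell,-\lambda}\,.
\label{eq:example}
\end{equation}
This amplitude obeys Eq.~\eqref{eq:herm}. For $\ell=1$ it combines the operators $\mathcal O_4$ and $\mathcal O_9$ of~\cite{Anand}. For $\ell=2$ it is a quadrupole-quadrupole interaction plus a parity violating partner. The commutator multiplies the term $\lambda$ by $\lambda q$. This term has $m+n=\lambda$, and $\Tr T_{\ell\lambda}^\dagger T_{\ell\lambda}$ does not depend on $\lambda$. Its weight in Eq.~\eqref{eq:sumrule} is thus proportional to $(1+\lambda q/\Lambda)^2$, and
\begin{equation}
\bar m=\frac{\nu\,q/\Lambda}{1+\nu\,q^2/\Lambda^2}\,,\qquad\nu=\frac{\ell(\ell+1)}3\,.
\end{equation}
For vector DM with $\ell=2$, the maximum is $\bar m=1/\sqrt2$. The fermionic bound $\bar m\le1/2$ is violated for $|q/\Lambda-1|<1/\sqrt2$, which spans a factor of 34 in recoil energy.

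If $\bar m$ is at least $\bar m_0>j$ in the chosen energy window, the expected statistic in Eq.~\eqref{eq:test} reaches the threshold after at most about
\begin{equation}
N=\frac{z^2}{\epsilon^2(\bar m_0-j)^2\langle c^2\rangle}
\end{equation}
events. One of any three orthogonal axes has $\langle c^2\rangle\ge1/3$. For $\ell=2$ and $\Lambda/2\le q\le\Lambda$ we have $\bar m_0=2/3$. With $\epsilon=1/J$, rejecting velocity independent spin 1/2 DM at $3\sigma$ then takes about $1.4\times10^3$ events for $J=1$ (e.g.~$^2$H), or $3.2\times10^3$ for $J=3/2$ (e.g.~$^{21}$Ne or $^{131}$Xe). These estimates assume no background and perfectly measured recoil directions. They are far below the $3\times10^6$ events quoted in~\cite{Chiang,CFZ} because, for $\Lambda\sim q$, the asymmetry of Eq.~\eqref{eq:example} is not velocity suppressed.

Two conditions are necessary for such a signal. First, parity must be violated, since a reflection in the $xz$-plane otherwise gives $R_m=R_{-m}$. Second, the DM must couple to a nuclear current of rank two or higher. The standard one-nucleon currents~\cite{Fitzpatrick,GKST} are scalars or vectors. They change the nuclear helicity by at most one unit, and hence obey Eq.~\eqref{eq:tails} with $K=1$ for every $j$. Rank two currents could arise from two-nucleon, two-photon or spin 2 exchange. We have not estimated their size in specific models.

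\section{Conclusion}
\label{sec:conc}
We classified the elastic scattering signals of unpolarised DM of any spin $j$ on polarised nuclei of any spin $J\geq1/2$, at the order in velocity used in the non-relativistic effective theory. Spin $j$ can be excluded independently of the interaction exactly when $j<J$. The exclusion follows from linear inequalities on the helicity rates, which we showed to be necessary and sufficient at every polynomial order in the transverse velocity. On spin 1/2 targets, fermionic DM reproduces all signals of higher spin DM. The degeneracy with vector DM persists within the simplified models for which discrimination was proposed.

These statements concern one isotope and unrestricted form factors. Assumptions that fix the dependence on $q$, or that relate different isotopes, can give further information on the spin. Inelastic scattering and polarised DM lie outside our assumptions. The main open question is whether a complete model can generate a parity violating rank two current large enough for Eqs.~\eqref{eq:cases} and~\eqref{eq:asym} to exclude spin 1/2 in practice.

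\appendix
\section{Saturation at $j=J$}
\label{app:sat}
Here we prove that, for $d\ge2$, any sum of the form~\eqref{eq:sos} and~\eqref{eq:band} can be rewritten with at most $\max(L,0)$ terms in sector $s$, where $L=d-|s|$.

Remove the factors of $u$, and collect the matrices of one sector into a single matrix whose entries $g(m,n)$ are complex vectors, with one component for each index $a$. Then $g(n,m)=\overline{g(m,n)}$, so diagonal entries are real vectors. The sector contributes $\sum_ng(n,m)^\dagger g(n,m')$ to $W_{mm'}$, each term with its power of $u$. The contribution therefore depends only on the norms and inner products within each row. We must realise these in dimension $L$. Sectors with $L<0$ have no entries. We use three observations.

\paragraph{(a) Adding a vector.} Suppose that $p$ vectors have been replaced by vectors with the same Gram matrix. One more complex vector can be added, with its original norm and its original products with these $p$, provided the dimension is at least $p+1$. One copies its projection on their span and puts the remainder along an orthogonal direction. This is the standard step in low-rank matrix completion~\cite{Laurent}.

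\paragraph{(b) Free components.} Suppose that an entry $g(m,n)$ of order $u$ has a component of squared norm $t$ that is orthogonal to the other entries of row $m$, and that row $n$ has no other entry. This component contributes only $u^2t\,(|m\rangle\langle m|+|n\rangle\langle n|)$ to $W$, or $u^2t\,|m\rangle\langle m|$ if $m=n$. The entry $(m,n)$ occurs at order $u$ in both sectors $s=m+n\pm1$. The component can thus be moved to the other sector, along a new real direction, without changing $W$.

\paragraph{(c) A planar lemma.} Let $x,y$ be real vectors and $z$ a complex vector. Then the numbers $|x|$, $|y|$, $|z|$, $x\cdot z$ and $y\cdot z$ can be realised with $x,y\in\mathbb R^2$ and $z\in\mathbb C^2$.

If $x$ and $y$ are linearly dependent, put them on the first axis and the rest of $z$ on the second. If $x\cdot z=y\cdot z=0$, put $x,y$ on the first axis and $z$ on the second. Otherwise normalise $x,y$ to unit length, and set $p=x\cdot z$ and $p'=y\cdot z$. When $x,y$ are placed in the plane at an angle $\theta\in(0,\pi)$, these two products fix a vector in $\mathbb C^2$ of squared norm
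\begin{equation}
\frac{|p|^2+|p'|^2-2\cos\theta\,{\rm Re}(p\bar p')}{\sin^2\theta}\,.
\end{equation}
At the original angle this is the squared norm of a projection of $z$, so it is at most $|z|^2$. It diverges as $\theta\to0$ if $p\ne p'$, and as $\theta\to\pi$ if $p\neq-p'$. By continuity it equals $|z|^2$ for some $\theta$.

\medskip
We treat the sectors in order of increasing $L$, so that components are only moved to sectors not yet reduced. For $L\le2$ we describe $s\ge0$. Negative $s$ follows by reversing all helicities.

\paragraph{$L=0$.} The only entry is $g(J,J)$, of order $u$. By (b), move it to the sector $s=d-2$.

\paragraph{$L=1$.} The independent entries are the real vector $g(J,J)$ and the order $u$ vector $g(J,J-1)$. The component of the latter orthogonal to the former is free. Once it is removed, one dimension suffices. For $d\ge3$, move it to $s=d-3$. For $d=2$ its contribution is $u^2t$ times the identity, and we add it along a new direction to each of the two diagonal entries of the sector $s=0$.

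\paragraph{$L=2$.} The independent entries are the real vectors $x=g(J,J)$ and $y=g(J-1,J-1)$, the vector $z=g(J,J-1)$ and, if $d\ge3$, the order $u$ vector $w=g(J,J-2)$. The rows are $\{w,z,x\}$, $\{y,\bar z\}$ and $\{\bar w\}$. For $d=2$, (c) gives two dimensions at once. For $d\geq3$ it is enough to arrange that $w$ lies in the span of $x$ and $z$. We can then apply (c) and take the same linear combination of the new $x$ and $z$. For $d\ge4$ we arrange this by moving the free component of $w$ to $s=d-4$.

For $d=3$ we treat $s=1$ together with $s=-1$, whose vectors we mark with a tilde. The norms of $x,w,\tilde x,\tilde w$ enter $W$ only through
\begin{equation}
|x|^2+|w|^2+|\tilde w|^2\ \text{ in }W_{1,1},\qquad |\tilde x|^2+|w|^2+|\tilde w|^2\ \text{ in }W_{-1,-1}.
\end{equation}
Add to each of $x$ and $\tilde x$ a component of squared norm $t$ along a new real direction. Then replace $w$ by its projection on the span of the new $x$ and $z$, and do the same for $\tilde w$. All products between different entries of a row are unchanged. The new squared norm of $w$ is
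\begin{equation}
\varphi(t)=|w_z|^2+\frac{|x_\perp^\dagger w|^2}{|x_\perp|^2+t}\,,
\end{equation}
where $w_z$ is the projection of $w$ on $z$, and $x_\perp$ is the part of the old $x$ orthogonal to $z$. The last term is absent if $x_\perp=0$. The function $t+\varphi(t)+\tilde\varphi(t)$ is continuous, is at most $|w|^2+|\tilde w|^2$ at $t=0$, and is unbounded. It therefore equals $|w|^2+|\tilde w|^2$ for some $t\geq0$, and for this $t$ the matrix $W$ is unchanged.

\paragraph{$L\ge3$.} Let $a_\delta$, $b_\delta$ and $c_\delta$ be the entries with $m-n=\delta\ge0$ on the antidiagonals $m+n=s$, $s+1$ and $s-1$, respectively. Entries outside the matrix count as zero. Up to complex conjugation, the rows are
\begin{equation}
\{b_{\delta-1},a_\delta,c_{\delta+1}\}\quad\text{and}\quad\{c_{\delta-1},a_\delta,b_{\delta+1}\},\qquad\delta\ge1,\quad\delta\equiv L-1\ ({\rm mod}\ 2),
\end{equation}
together with $\{c_1,a_0,\bar b_1\}$ if $L$ is odd. Only entries with $\delta=0$ have to be real.

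We first place the central entries. For even $L$ they are the real vectors $b_0,c_0$, which fit in a plane with their Gram matrix. For odd $L$, choose the first axis along the real vector $a_0$ (any real axis if $a_0=0$) and keep the first components of $b_1$ and $c_1$. Write the rest of $b_1$ as $x+iy$, with $x,y$ real, and the rest of $c_1$ as $z$. Applying (c) places $a_0,b_1,c_1$ in three dimensions. It preserves their norms, their products with $a_0$, and both $b_1\cdot c_1$ and $\bar b_1\cdot c_1$. The central row and the Gram matrix of $b_1,c_1$ are thus preserved.

Now suppose that $b_{\delta-1},c_{\delta-1}$ have been placed with their original Gram matrix. Using (a), add
\begin{itemize}
\item $a_\delta$, keeping its products with $b_{\delta-1},c_{\delta-1}$;
\item $b_{\delta+1}$, keeping its products with $b_{\delta-1},c_{\delta-1},a_\delta$;
\item $c_{\delta+1}$, keeping its products with $b_{\delta-1},a_\delta,b_{\delta+1}$.
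\end{itemize}
This preserves both rows labelled by $\delta$, as well as the Gram matrix of $b_{\delta+1},c_{\delta+1}$. By induction four dimensions suffice, which settles $L\ge4$.

For $L=3$, the entries left after the central ones are $a_2$ and at most one of $b_3,c_3$. We add $a_2$ keeping its products with $b_1,c_1$. We then add the last entry keeping only its products with the two other entries of its row. By (a), three dimensions suffice. This completes the proof.

\section{Validation for spin 1/2 targets}
\label{app:half}
For $J=1/2$ the fermionic amplitude can be written down explicitly. The matrices of the sectors $s=0$, $1$ and $-1$ are
\begin{equation}
\begin{pmatrix}ux&z\\ \bar z&uy\end{pmatrix},\qquad
\begin{pmatrix}a&uc\\u\bar c&0\end{pmatrix},\qquad
\begin{pmatrix}0&uc'\\u\bar c'&a'\end{pmatrix},
\end{equation}
with $x,y,a,a'$ real. Those of the sectors $s=\pm2$ have the first form with $z=0$ and one diagonal entry, and we count them with $s=0$. For an arbitrary DM spin, let $r_0,r_1,r_2,t_+,t_-,t_1,t_2$ be the sums of $|z|^2,a^2,a'^2,x^2,y^2,|c|^2,|c'|^2$ over all matrices, and set $T_\pm=t_\pm+t_1+t_2$. Then
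\begin{equation}
W=\begin{pmatrix}r_0+r_1+u^2T_+&ub\\u\bar b&r_0+r_2+u^2T_-\end{pmatrix},\qquad b=\sum\big[z(x+y)+ac+a'c'\big].
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}
b=\kappa\, e^{i\psi}\Big[\sqrt{r_0}\,\big(\sqrt{t_+}+\sqrt{t_-}\big)+\sqrt{r_1t_1}+\sqrt{r_2t_2}\Big]
\end{equation}
for some $0\le\kappa\le1$ and some real $\psi$. Spin 1/2 DM has two matrices with $s=0$ and one with each of $s=\pm1$. Choose them as
\begin{align}
(z,x,y)&=\big(e^{i\psi}\sqrt{r_0},\ \kappa\sqrt{t_+},\ \kappa\sqrt{t_-}\big),&
(z,x,y)&=\sqrt{1-\kappa^2}\,\big(0,\ \sqrt{T_+},\ \sqrt{T_-}\big),\nonumber\\
(a,c)&=\big(\sqrt{r_1},\ \kappa e^{i\psi}\sqrt{t_1}\big),&
(a',c')&=\big(\sqrt{r_2},\ \kappa e^{i\psi}\sqrt{t_2}\big).
\end{align}
Their squares add up to $W$, in agreement with Eq.~\eqref{eq:main}.

\end{document}
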